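# Convergence of the phase-mixing expansion for the Ikeda mapping down to the critical noise level

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $(n+1)$-time stationary distribution of the noisy Ikeda mapping can be expanded around the state with randomized phases. The known convergence condition requires $Q\lambda\gtrsim n+1$, where $Q$ is the variance of the rapid Gaussian noise and $\lambda$ is the nonlinearity. For a bounded, nonvanishing drive we prove convergence for all $n$ at once under the condition $Q\lambda^4\log\lambda\ge C_*$, and we bound the error of the leading term. An example shows that the leading term can be wrong when $Q\lambda^4\log\lambda$ is small. For Ornstein–Uhlenbeck noise the rapid component can be dropped altogether.

*Mathematics Subject Classification:* 70K55; 37H10, 60J05.

## 1. Introduction

The Ikeda mapping [2] describes a field in a ring cavity whose phase turns by $\lambda|X|^2$ on each round trip. For large $\lambda$ it is natural to replace this phase by an independent random one, which makes the problem linear [3]. Zverev [1] expanded the exact $(n+1)$-time stationary distribution around the solution of the linear problem. He proved convergence when

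$$\frac1{1-\kappa}\Big\{\Big(1+\frac{4\kappa}{Q\lambda-1}\Big)^{n+1}-1\Big\}<1, \tag{1.1}$$

where $\kappa$ is the contraction factor. This forces $Q\lambda-1>4\kappa(n+1)/(1-\kappa)$, so no fixed pair $(Q,\lambda)$ covers all distributions of the process. The later account [4] refers to the same criterion, and we know of no improvement.

Much weaker noise is known to suffice for related questions. Lian and Stenlund [5] and Blumenthal and Yang [6] obtained positive Lyapunov exponents for noisy, strongly expanding circle maps, and identified sinks as the obstruction. Blumenthal, Xue and Young [7,8] studied Lyapunov exponents and correlation decay for two-dimensional maps of standard and Hénon type. These works do not treat the expansion of [1]. The size of the sinks in [6], translated into our variables, suggests the scale $Q\sim\lambda^{-4}$.

We prove convergence down to $Q\asymp1/(\lambda^4\log\lambda)$, with no restriction on $n$ or on the detuning. We also show that this is the order at which the phase-mixed state stops being reliable. The use of invariant cones and growing curves follows the tradition of [7,8]. We also use a Malliavin-type integration by parts along a shadowing direction, related to Ni's linear response formulas [9].

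Section 2 states the results. Section 3 shows that randomizing a single phase has almost no effect. Section 4 reduces the series to an estimate on tensor powers, and Section 5 proves convergence. Section 6 gives the example. An escape estimate is proved in the Appendix.

## 2. The model and the results

Let $0<\kappa<1$ and

$$X(t)=1+\xi(t)+\eta(t)+\kappa X(t-T_d)\exp\{i\lambda|X(t-T_d)|^2+i\Theta\}.$$

We sample at the times $jT_d+\tau_k$, where $0=\tau_0<\dots<\tau_n<\tau_{n+1}=T_d$. As in [1], the sampled values of the rapid noise $\eta$ are independent, with density $(\pi Q)^{-1}e^{-|\eta|^2/Q}$. The slow noise $\xi$ is stationary and independent of $\eta$. We call $a=1+\xi$ the *drive*.

Given $\xi$, the samples form $n+1$ independent Markov chains, each of the form

$$X_{j+1}=a_{j+1}+\eta_{j+1}+\kappa|X_j|e^{i\phi_j},\qquad \phi_j=\arg X_j+\lambda|X_j|^2+\Theta_j, \tag{2.1}$$

with $\Theta_j=\Theta$. Let $P$ be the transition operator of (2.1) on measures. Let $K$ be the same operator with $\Theta_j$ uniformly random, and put $S=P-K$. Products of these operators always run over consecutive steps, with the latest on the left. Define

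$$\mathbf A(\varepsilon)=\varepsilon P^{\otimes(n+1)}+(1-\varepsilon)K^{\otimes(n+1)},$$

where each tensor factor has its own drive.

For Markov $\xi$, adjoin the current value of $\xi$ to the state and take Fourier transforms, with variables $(U_0,\dots,U_n,\Omega)$. Then $\mathbf A(\varepsilon)$ becomes the operator $\hat K+\varepsilon\hat S$ of [1], and the expansion in question is

$$\Psi_\varepsilon=\Psi^{(0)}+\sum_{j\ge1}\varepsilon^j\Big\{\Big(\sum_{p\ge0}\hat K^p\Big)\hat S\Big\}^j\Psi^{(0)}. \tag{2.2}$$

Here $\Psi^{(0)}$ is the phase-mixed state and $\varepsilon=1$ is the physical value. For non-Markov $\xi$, (2.2) means the Taylor series of the function $\Psi_\varepsilon$ constructed in Section 4.

**Theorem 1.** *Suppose $0<a_-\le|1+\xi|\le a_+$. There are an absolute constant $\gamma>0$ and constants $C,C_*,\lambda_0$, depending only on $\kappa$ and $a_\pm$, with the following property. If $\lambda\ge\lambda_0$ and*

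$$\frac{C_*}{\lambda^4\log\lambda}\le Q\le\lambda^{-1/2}, \tag{2.3}$$

*then for all $\Theta$, $n$ and $(\tau_k)$ the series (2.2) converges, uniformly in $(U,\Omega)$, for $|\varepsilon|<1+\lambda^{-\gamma}$. Its sum at $\varepsilon=1$ is the stationary solution $\Psi_{st}$, and*

$$|\Psi_{st}-\Psi^{(0)}|\le C\lambda^{-\gamma}\sum_{k=0}^n|U_k|. \tag{2.4}$$

This covers a constant drive and every Kubo–Andersen noise that does not take the value $-1$. Larger $Q$, and unbounded or vanishing drives, are covered by the next result.

**Theorem 2.** *Suppose $\xi$ has finite moments of all orders. There is an absolute $c>0$ such that, if $\rho:=c(1-\kappa)^2(Q\lambda)^2>1$, then (2.2) converges for $|\varepsilon|<\rho$ and every $n$.*

*If $\xi$ is an Ornstein–Uhlenbeck process with variance $R$ and correlation time $\tau_{cor}$, then $Q$ may be replaced here by $Q+R\tanh(\Delta/2\tau_{cor})$, where $\Delta=\min_k(\tau_{k+1}-\tau_k)$. In particular $Q=0$ is allowed.*

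**Theorem 3.** *Let $\xi=0$, $n=0$, $\kappa\le1/10$ and $\Theta=\pi-\lambda/(1+\kappa)^2$. There is $c_*>0$ such that, if $\lambda\to\infty$ with $\lambda^{-9/2}\le Q\le c_*/(\lambda^4\log\lambda)$, then $\operatorname{Im}X\to0$ in probability in the stationary state.*

In that case $\Psi_{st}(i)\to1$, whereas $|\Psi^{(0)}(i)|\le J_0(\kappa)<1$. So (2.4) fails, and the lower bound in (2.3) is optimal up to the constant.

## 3. Intense phase mixing

We consider one chain (2.1) under the hypotheses of Theorem 1, with $C_*\ge1$. The drives $a_j$ and offsets $\Theta_j$ are arbitrary fixed sequences, so all estimates also hold for independent random offsets. Constants $C,c$ depend only on $\kappa,a_\pm$, and $\lambda$ is large. Write

$$\sigma=\sqrt Q,\qquad b_j=a_j+\eta_j,\qquad r_j=|X_j|,\qquad d_j=\operatorname{dist}(X_j,\mathbb Ra_j)\le r_j .$$

Fix $R_0$ with $a_++\kappa R_0\le R_0-2$. Chains start in $|x|\le R_0+1$ and run for at most $\lambda$ steps. Outside an event of probability $O(\lambda^{-10})$, all $|\eta_j|\le\lambda^{-1/8}$, and then $r_j\le R_0$ after the first step. We absorb this event into the errors.

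We use two elementary facts, the first for $t$ uniform on the circle:

$$\mathbb P(|y+r\sin t|\le w)\le C(w/r)^{1/2},\qquad |b+re^{it}|\ge|b|\,|\sin(t-\arg b)|. \tag{3.1}$$

Let $\mathbb E_\alpha$ denote expectation with $\Theta_0$ replaced by $\Theta_0+\alpha$.

**Lemma 1.** *There is an absolute $N\ge1$ with the following property. Let $(h,q)\in\{(1,0),(2,0),(2,2)\}$ and $\lambda^{-1/(4N)}\le u\le1$. Let $\chi(X_{-h},\dots,X_q)\in[0,1]$ be smooth, with $|\nabla\chi|\le C/u$. Assume that on its support all $r_j\le R_0+1$, $r_{-h}\ge u$, and $d_j\ge u$ for $j>-h$. Then, conditionally on $X_{-h-1}$,*

$$\big|\partial_\alpha\mathbb E_\alpha[\chi f(X_{q+1})]\big|\le Cu^{-N}\Big[\Big(\frac1\lambda+\frac1{\lambda^{h+1}\sigma}\Big)\|f\|_\infty+\frac{\operatorname{Lip}f}{\lambda}\Big].$$

*For $q=2$ the last term is absent and $f$ need only be measurable.*

*Proof.* We compensate the change of $\alpha$ by moving the orbit. For $-h\le j<q$ put $m_j=X_{j+1}/(X_{j+1}-a_{j+1})$. On the support of $\chi$ we have $|X_{j+1}-a_{j+1}|\ge u$ and $|\operatorname{Im}m_j|\ge cu$. Define real $\rho_j,\vartheta_j,\omega_j$ by

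$$\rho_j+i\omega_j=m_j(\rho_{j+1}+i\vartheta_{j+1})\quad(-h\le j<q),\qquad \vartheta_{-h}=\omega_q=0,$$

$$\omega_j=\vartheta_j+2\lambda r_j^2\rho_j+\delta_{j0}\quad(-h\le j\le q).$$

The first line expresses $\vartheta_{j+1}$ and $\omega_j$ linearly through $\rho_j,\rho_{j+1}$. The coefficients do not involve $\lambda$, and they and their gradients are bounded by a power of $1/u$. The second line is then a tridiagonal system for $\rho$, dominated by the diagonal $2\lambda r_j^2$. For a suitable absolute $N$, the Neumann series gives

$$|\rho_j|+|\nabla\rho_j|\le Cu^{-N}\lambda^{-1-|j|},$$

and $\vartheta_j,\omega_j$ and their gradients are $O(u^{-N}/\lambda)$.

Let $Z$ be the vector field on orbit space with components $Z_j=X_j(\rho_j+i\vartheta_j)$ for $j\le q$. Put $Z_{q+1}=(X_1-a_1)\rho_0$ if $q=0$, and $Z_{q+1}=0$ if $q=2$. Regard the noises as functions of the orbit and of $\alpha$, and let $\mathcal L=\partial_\alpha+Z\cdot\nabla$.

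The operator $\mathcal L$ multiplies $\kappa r_je^{i\phi_j}$ by $\rho_j+i\omega_j$. Hence

$$\mathcal L\eta_{j+1}=(\rho_j+i\omega_j)\,\eta_{j+1}$$

for $-h\le j<q$, and also for $j=q=0$. The remaining terms are $\mathcal L\eta_{-h}=O(u^{-N}\lambda^{-h-1})$ and, if $q=2$, $\mathcal L\eta_3=O(u^{-N}\lambda^{-3})$.

The density of the orbit is $p\propto\exp(-\sum|\eta_j|^2/Q)$. Therefore

$$\mathbb E_\alpha[\chi|\mathcal L\log p|]\le Cu^{-N}(\lambda^{-1}+\lambda^{-h-1}/\sigma).$$

Integration by parts gives

$$\partial_\alpha\mathbb E_\alpha[\chi f]=\mathbb E_\alpha\big[\chi f\,\mathcal L\log p+f\operatorname{div}(\chi Z)+\chi Z_{q+1}\cdot\nabla f\big].$$

The claim follows after enlarging $N$. ∎

Set $N'=2N+7$, $s=\lambda^{-1/(10NN'^2)}$ and $s_*=s^{N'^2}$. Define the events

$$A_j(u)=\{r_{j-1}\ge u,\ d_j\ge u\},\qquad G_j=\{r_j\ge s_*,\ d_j\ge s_*^2\}.$$

**Lemma 2.** *Let the chain start no later than time $-2$ in (a) and (c), and no later than $-3$ in (b).*

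(a) *$\mathbb P(A_0(u),\ d_1<u^{N'})\le Cu$ for $u\in\{s,s^{N'}\}$.*

(b) *$\mathbb P(G_{-2}\cap G_{-1}\cap G_0\setminus G_1)\le Cs$.*

(c) *If $\Theta_0$ is uniform, then $\mathbb P(A_1(s)\cup A_2(s))\ge1-Cs^{1/5}$.*

*Proof.* In (a) and (b), let $\chi$ smooth the indicator of the past event and let $f$ smooth that of the bad event at time 1. Each smoothing changes the thresholds by a factor 2.

(a) By (2.3), $\lambda^{-2}/\sigma\le\sqrt{\log\lambda}\le1/u$. Lemma 1 with $(h,q)=(1,0)$ bounds the $\alpha$-derivative by $Cu^{-N-1}$. Averaging over $\alpha\in[0,u^{N+2}]$ therefore changes $\mathbb E[\chi f]$ by at most $Cu$. By (3.1) the average is at most $C(u^{N'-1})^{1/2}u^{-N-2}=Cu$.

(b) Use $(h,q)=(2,0)$ and $u=s_*^2/2$. The derivative is $O(\lambda^{-1/2})$, so we may average $\alpha$ over the whole circle. Since $r_0\ge s_*/2$, (3.1) bounds the average by $Cs_*^{1/2}\le Cs$.

(c) Put $z=s^{1/4}/\lambda$, and fix $X_{-2}$ and $\eta_0$. If $r_0<z$, then $r_{-1}\ge a_-/2$ and $|\sin(\phi_{-1}-\arg b_0)|\le Cz$. Vary $\eta_{-1}$ in the direction of the conditional mean of $X_{-1}$. This changes $\phi_{-1}$ at a rate $\asymp\lambda$. So that component of $\eta_{-1}$ must lie in a union of intervals of length $O(z/\lambda)$ with spacing $\asymp1/\lambda$. Hence

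$$\mathbb P(r_0<z)\le Cz\big(1+1/(\lambda\sigma)\big)\le Cs^{1/4}\sqrt{\log\lambda}.$$

Next, $\phi_0$ is uniform and independent of $r_0$. If $r_0\ge s^{1/2}$, then (3.1) gives $\mathbb P(d_1<s)\le Cs^{1/4}$.

If $z\le r_0<s^{1/2}$, then $r_1\ge a_-/2$. With $L=\lambda r_0\ge s^{1/4}$,

$$d\phi_1/d\phi_0=-2\kappa L|b_1|\sin(\phi_0-\arg b_1)+O(r_0).$$

Discard the $\phi_0$ for which the sine has modulus below $s^{1/4}$. On the two remaining intervals the modulus of the derivative lies between $cLs^{1/4}$ and $CL$. The event $d_2<s$ forces $|\sin(\phi_1-\arg a_2)|\le Cs$. It therefore has measure at most $C(1+L)s/(Ls^{1/4})\le Cs^{1/2}$ on these intervals. ∎

The next lemma is the source of the threshold (2.3). It is proved in the Appendix.

**Lemma 3.** *There are a constant $s_0>0$ and $T\le C\log\log\lambda$ such that, for a chain started at time 0,*

$$\mathbb P\Big(\bigcup_{2\le j\le T}A_j(s_0)\Big)\ge(\log\lambda)^{-C}\exp\Big(-\frac C{Q\lambda^4}\Big).$$

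Put $J=\lceil s^{-1/25}\rceil$. Choose $C_*$ so large that the probability in Lemma 3 is at least $J^{-1/2}$.

A *word* is a product of letters $P$ and $K$. Call a word $v$ *prepared* if its length $|v|$ is at least $J$, or if $v=v'Kv''$ with $|v'|\ge3$ and $|v''|\ge2$.

**Lemma 4.** *Let $v$ be prepared with $|v|\le J$, let $w$ be a word with $|w|\ge2$, and let $|x|\le R_0+1$. Then*

$$\|wSv\,\delta_x\|_{TV}\le Cs^{1/5},\qquad W_1(Pv\,\delta_x,Kv\,\delta_x)\le Cs^{1/5},$$

*where $W_1$ is the Wasserstein distance.*

*Proof.* Let $S$ act at the step $X_t\to X_{t+1}$, and consider the chain $wPv$. Except with probability $Cs^{1/5}$, the event $A_j(s)$ occurs for some $2\le j\le t-2$. For $|v|=J$ this follows from Lemma 3 and the Markov property, applied to successive blocks of $T$ steps. In the other case it is Lemma 2(c).

Two applications of Lemma 2(a) then give $G_j,G_{j+1},G_{j+2}$, and Lemma 2(b) gives all later $G_i$ up to $i=t+2$. A union bound over all times costs $CJs\le Cs^{1/5}$.

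Apply Lemma 1 at time $t$, with $(h,q)=(2,2)$ and $u=s_*^2/2$. Take $\chi=1$ on $G_{t-2}\cap\dots\cap G_{t+2}$ within the disc of radius $R_0$. The $\alpha$-derivative is at most $C\lambda^{-1/2}\|f\|_\infty$. Taking $f=1$ shows that $\mathbb E_\alpha(1-\chi)\le Cs^{1/5}$ for every $\alpha$. Hence

$$|\mathbb E_\alpha f-\mathbb E_0f|\le Cs^{1/5}\|f\|_\infty .$$

Averaging over $\alpha$ turns $P$ into $K$ and proves the first bound. For the second, use $(h,q)=(2,0)$, with a 1-Lipschitz $f$ normalized by $f(0)=0$ and truncated at $\pm(R_0+1)$. The truncation error is a negligible Gaussian tail. ∎

## 4. The series expansion

Let $\mathcal M=\mathbb R\nu\oplus\mathcal M_0$ be a Banach space of measures, or of their Fourier transforms. Here $\nu$ is a probability measure and $\mathcal M_0$ consists of the elements of zero mass. We assume that the norm dominates the supremum of the Fourier transform, up to a constant. Tensor powers carry the projective norm, for which operator norms multiply, and are complexified. On $\mathcal M_0^{\otimes k}$ put

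$$\mathbf P=P^{\otimes k},\qquad \mathbf K=K^{\otimes k},\qquad \mathbf S=\mathbf P-\mathbf K,\qquad D=\mathbf K+\varepsilon\mathbf S .$$

**Lemma 5.** *Let $\rho>1$. Suppose the norms of $P$ and $K$ on $\mathcal M$ grow at most polynomially in $|a|$. Suppose that for every $k\ge1$ there are $C_k$ and $\theta_k<1$ with $\|D^m\|\le C_k\theta_k^m$, for all $|\varepsilon|\le\rho$ and all admissible drives. Then (2.2) converges for $|\varepsilon|<\rho$ and every $n$, and its sum at $\varepsilon=1$ is $\Psi_{st}$.*

*Proof.* Decompose

$$\mathcal M^{\otimes(n+1)}=\bigoplus_{I\subset\{0,\dots,n\}}\nu^{\otimes I^c}\otimes\mathcal M_0^{\otimes I}.$$

Both $P$ and $K$ preserve mass. So $\mathbf A(\varepsilon)$ maps the summand $I$ into the summands $I'\supset I$. Its diagonal block is $D$ with $k=|I|$, and is 1 for $I=\emptyset$.

Consider $\mu_m=\mathbf A_0\mathbf A_{-1}\cdots\mathbf A_{-m}\nu^{\otimes(n+1)}$. The difference $\mu_{m+1}-\mu_m$ is the same product applied to $(\mathbf A_{-m-1}-1)\nu^{\otimes(n+1)}$, and this vector has no component with $I=\emptyset$. In any term of the block expansion, $I$ increases at most $n$ times. By Hölder's inequality for the finitely many off-diagonal factors,

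$$\mathbb E\|\mu_{m+1}-\mu_m\|\le C'(m+1)^n\theta^m,\qquad\theta<1,$$

uniformly for $|\varepsilon|\le\rho$.

Thus $\Psi_\varepsilon=\lim_m\mathbb E[e^{-i\operatorname{Re}(\xi\Omega^*)}\hat\mu_m(U)]$ exists uniformly and is holomorphic in $|\varepsilon|<\rho$. At $\varepsilon=1$ it is the stationary solution, which is unique because the same estimate applies to the difference of two initial states.

For the Markov noises of [1], stationarity gives $\Psi_\varepsilon=(\hat K+\varepsilon\hat S)\Psi_\varepsilon$ and $\Psi_\varepsilon(0)=1$. The Taylor coefficients therefore satisfy $\Psi^{(j)}=\hat K\Psi^{(j)}+\hat S\Psi^{(j-1)}$ and vanish at the origin for $j\ge1$. By [1, Sec. 3], $\hat K^mf\to0$ pointwise for bounded continuous $f$ with $f(0)=0$. Iterating the recursion identifies the coefficients with those of (2.2). ∎

*Proof of Theorem 2.* Work with Fourier transforms. Let $\nu=\Lambda(U)=e^{-Q|U|^2/4}$, and on $\mathcal M_0$ use the norm

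$$\|f\|=\sup_U\frac{|f(U)|\,e^{Q|U|^2/8}}{\sigma|U|}.$$

Both $P\nu-\nu$ and $K\nu-\nu$ have norm at most $1+|a|/\sigma$. Since $|Kf(U)|\le\Lambda(U)\max_\phi|f(\kappa Ue^{i\phi})|$, we have $\|K\|\le\kappa$ on $\mathcal M_0$.

The kernel formula of [1, Sec. 3], a consequence of Weber's integral, reads

$$Sf(U)=\Lambda(U)e^{-i\operatorname{Re}(aU^*)}\int\beta(U,V)f(V)\,dV,\qquad |\beta|\le\frac1{2\pi\lambda}\sum_{l\ge1}\frac1l\Big|J_l\Big(\frac{\kappa|UV|}{2\lambda l}\Big)\Big|.$$

As $|J_l(z)|\le|z|$, we get $|\beta|\le C|UV|/\lambda^2$. Hence $\|S\|\le\delta_0:=C/(Q\lambda)^2$ on $\mathcal M_0$, with $C$ absolute. If $\delta_0\le(1-\kappa)/2$, then for every $k$

$$\|D\|\le\kappa^k+|\varepsilon|\big((\kappa+\delta_0)^k-\kappa^k\big)\le\kappa+\frac{2|\varepsilon|\delta_0}{1-\kappa}.$$

For small $c$ this is less than 1 on $|\varepsilon|\le\rho$, so Lemma 5 applies.

The sampled Ornstein–Uhlenbeck process has a tridiagonal inverse covariance. With $\zeta=e^{-\Delta/\tau_{cor}}$, its absolute row sums are at most $R^{-1}(1+\zeta)/(1-\zeta)$. The covariance therefore dominates $R\tanh(\Delta/2\tau_{cor})$ times the identity. So the sampled process is the sum of a white Gaussian noise of that variance and an independent Gaussian sequence, stationary under shifts by $T_d$. We transfer the white part to $\eta$, which does not change the series. ∎

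## 5. Proof of convergence

We now prove Theorem 1. Take $\nu$ to be the point mass at 0, and

$$\|\mu\|=\int V\,d|\mu|,\qquad V(x)=\max(1,\lambda^{|x|-R_0}).$$

For either letter, one step from $x$ gives

$$\mathbb E[V(X_1)-1]\le\mathbb E\,\lambda^{\kappa(|x|-R_0)-2+|\eta|}\le C\lambda^{-2}V(x).$$

By induction, every nonempty word satisfies

$$\int(V-1)\,d(w\delta_x)\le V(x)/\lambda,\qquad\|w\|\le1+1/\lambda. \tag{5.1}$$

Also $V\ge\lambda$ outside the disc $|x|\le R_0+1$. So, up to an error $4/\lambda$, the norm of a difference of two words is bounded by its total variation on point masses in that disc. Likewise, the norm $\|w\|_0$ of a word on $\mathcal M_0$ is bounded by its total variation on differences of such point masses.

Lemma 4 and (5.1), applied to any surplus initial letters, now give

$$\|wSv\|\le\delta:=Cs^{1/5}\quad\text{for all prepared }v\text{ and all }|w|\ge2. \tag{5.2}$$

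Note that $J^3\delta\to0$.

**Loss of memory.** There is a constant $p$ with $\|K^p\|_0\le1/2$. To see this, run two $K$-chains from the disc with the same noises and the same phases $\phi_j$. Their distance contracts by $\kappa$ at each step. By (3.1), a radius is below a small constant $r'$ with probability at most $Cr'$.

Given $r_j=r\ge r'$ and $b=b_{j+1}$, the next intensity $|b|^2+\kappa^2r^2+2\kappa|b|r\cos t$ has an arcsine law. This law is uniformly continuous in total variation on the compact parameter range. Since $K\delta_x$ depends only on $|x|$, choosing $r'$ small and then $p$ large proves the claim.

Let $\theta_*$ be the supremum of $\|w\|_0$ over words of length at least $2J$. In such a word, replace the $\lfloor\log\lambda\rfloor$ letters that act after the first $J$ by $K$, one at a time. By (5.2),

$$\theta_*\le\delta\log\lambda+4\|K^{\lfloor\log\lambda\rfloor}\|_0\to0 .$$

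**Tensor powers.** Let $|\varepsilon|\le1+1/J$, and let $t_m$ be the supremum of $\|D^m\|$ over drives. We show that $t_{3J}\le1/2$ for every $k$.

If $k>J$, expand $D^{3J}$ into words. Since $|\varepsilon|+|1-\varepsilon|\le4$, we get $t_{3J}\le4^{3J}\theta_*^k\le1/2$.

Now let $k\le J$. Tensor powers of words have norm at most 2, and $\|\mathbf K^j\|\le C2^{-j/p}$. Telescoping over the factors turns (5.2) into $\|\mathbf w\mathbf S\mathbf v\|\le2J\delta$. We use the two identities

$$D^m=(\varepsilon\mathbf P)^{m-2}D^2+(1-\varepsilon)\sum_{i=0}^{m-3}\varepsilon^iD^{m-3-i}\,\mathbf K\mathbf P^iD^2,$$

$$D^l=D^3\mathbf K^{l-6}D^3+\varepsilon\sum_{j=0}^{l-7}D^{l-7-j}\,\big(D^3\mathbf S\mathbf K^jD^3\big)\qquad(l\ge6).$$

Insert the second into the first, with $l=m-3-i$, and bound the terms with $l<6$ directly. Every $\mathbf S$ then occurs in a product $D^3\mathbf S\,\mathbf K^jD^3\mathbf K\mathbf P^iD^2$. This product expands into boundedly many terms with a prepared word to the right of $\mathbf S$, so its norm is at most $CJ\delta$.

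Let $\pi_i=\sup\|\mathbf P^i\|\le2$. For $2\le m\le3J$ we have $|\varepsilon|^m\le e^3$, and so

$$t_m\le C\sum_{i=0}^{m-2}2^{-(m-i)/p}\pi_i+CJ^3\delta\max_{j<m}t_j .$$

By induction $t_m\le C$ in this range. Since $\pi_i\le\theta_*$ for $i\ge2J$,

$$t_{3J}\le C\big(\theta_*+2^{-J/p}+J^3\delta\big)\le1/2 .$$

Lemma 5 therefore applies with $\rho=1+1/J$. Define $\gamma$ by $\lambda^{-\gamma}=s^{1/20}$. Then $\rho\ge1+\lambda^{-\gamma}$.

**The leading term.** Put $e_m=W_1(P^m\nu,K^m\nu)$. The operator $K$ contracts $W_1$ by $\kappa$. Lemma 4 and (5.1) thus give $e_{m+1}\le\kappa e_m+C\delta$ for $m\ge J$. So, for every drive, the limiting laws of one chain differ by at most $C\delta/(1-\kappa)$ in $W_1$. The chains are independent given $\xi$. Telescoping the product of their characteristic functions and averaging over $\xi$ gives (2.4). ∎

## 6. Below the threshold

We prove Theorem 3 by comparing the rates of entry to and exit from a sink. Let $F$ be the noiseless mapping and $x_*=1/(1+\kappa)$. Fix a small $\epsilon_0=\epsilon_0(\kappa)>0$, and call a step *quiet* if $|\eta|\le\epsilon_0\lambda^{-2}$. A step fails to be quiet with probability at most $\lambda^{-\epsilon_0^2/c_*}$. The disc $\mathcal D=\{|X-1|\le1/8\}$ is invariant under quiet steps, and its stationary probability tends to 1.

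**The trap.** On $\mathcal D$ put

$$\theta=\arg X,\qquad\psi=\theta+\lambda(|X|^2-x_*^2),\qquad y=-\lambda x_*\theta,\qquad z=\lambda\kappa x_*\psi .$$

Then $F(X)=1-\kappa|X|e^{i\psi}$. For $|\psi|\le\lambda^{-1/4}$, Taylor expansion shows that a quiet step sends $(y,z)$ to

$$\tilde y=z+o(1+|z|),\qquad \tilde z=z^2-2\kappa z-\kappa^2y+o(z^2+|z|+|y|)+O(\epsilon_0). \tag{6.1}$$

The derivative of this step in the coordinates $(y,z)$ is $O(1+|z|)$. By (6.1), the box $B=\{|y|\le1/2,\ |z|\le1/4\}$ is invariant under quiet steps.

**Entry.** Fix $d>0$ and start from $X_0=x\in\Gamma:=\{x\in\mathcal D:|\operatorname{Im}F^2(x)|\ge d\}$. Let the component $t$ of $\eta_1$ along $F(x)$ range over $[0,\sigma]$. Fix its other component in $[-\sigma,\sigma]$, and fix quiet later noises.

As $t$ varies, $\psi_1$ changes by $\asymp\lambda\sigma$. Since $|\sin\psi_1|\ge cd$, the phase $\psi_2$ changes by $\asymp\lambda^2\sigma\ge\lambda^{-1/4}$, while $r_2$ changes by $O(1/\lambda)$. Hence $r_3^2$ oscillates by at least $c\lambda^{-1/2}$, and $\psi_3$ by at least $c\lambda^{1/2}$. Here $c$ may depend on $d$.

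Call a $t$-interval a *sweep* at time $j$ if $\psi_j$ runs on it between two consecutive multiples of $2\pi$ and stays between them. On a sweep $r_j$ is constant up to $O(1/\lambda)$. So $X_{j+1}$ goes around the circle $|X-1|=\kappa r_j$, up to an error $O(1/\lambda)$.

A sweep at time 3 therefore contains a sweep at time 4 with $r_4=1+O(1/\lambda)$. Since $1-\kappa<x_*<1$, this contains a sweep at time 5 with $\psi_5\in[0,2\pi]$ and $\theta_5<0$.

Put $Z_4=\lambda$ and $Z_{j+1}=2\sqrt{Z_j}$, so that $Z_j\downarrow4$. We claim that for $j\ge5$ there are nested intervals on which $z_j$ has range exactly $[0,Z_j]$ and $-1/2\le y_j\le2Z_{j-1}=Z_j^2/2$. This holds for $j=5$. By (6.1), $z_{j+1}<0$ where $z_j=\kappa$, and $z_{j+1}\ge Z_j\ge Z_{j+1}$ where $z_j=Z_j$. The intermediate value theorem and the formula for $\tilde y$ complete the induction.

For some $m=O(\log\log\lambda)$ we have $Z_m\le5$. At a parameter with $z_m=0$, (6.1) gives $|y_{m+1}|=o(1)$ and $|z_{m+1}|<1/5$. Along this orbit the derivative with respect to $t$ is at most $\lambda^C\prod_{j=5}^m(CZ_j)\le\lambda^{C'}$, and the same bound holds on orbits within distance 1 of it in $(y,z)$. So a $t$-interval of length $\lambda^{-C'-1}$ enters $B$. Consequently

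$$\mathbb P_x(X_{m+1}\in B)\ge\lambda^{-C''}\qquad(x\in\Gamma),$$

with $C''$ independent of $c_*$ and $d$.

**Balance.** For large $\lambda$, $\Gamma\cap B=\emptyset$. In the stationary state,

$$\lambda^{-C''}\mathbb P(X_0\in\Gamma)\le\mathbb P(X_0\notin B,\ X_{m+1}\in B)=\mathbb P(X_0\in B,\ X_{m+1}\notin B)\le(m+1)\lambda^{-\epsilon_0^2/c_*}.$$

If $c_*<\epsilon_0^2/C''$, then $\mathbb P(X_0\in\Gamma)\to0$ for every $d$. After two quiet steps $X_2=F^2(X_0)+O(1/\lambda)$, so $\operatorname{Im}X_2\to0$ in probability. ∎

## 7. Conclusions and discussion

Condition (1.1) asks the noise to smear the phase within one round trip. The dynamics amplifies noise over several round trips, and what remains necessary is escape from traps of radial size $\lambda^{-2}$. A Gaussian kick of that size has probability $\exp(-\text{const}/Q\lambda^4)$. It competes with an entry rate that is a power of $1/\lambda$, and this produces the logarithm in (2.3). The limits $\lambda\to\infty$ and $Q\to0$, taken in succession in [1], can thus be taken together anywhere in the range (2.3).

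Optimality is proved for $\kappa\le1/10$ and a resonant detuning. It concerns the validity of the leading term: Theorem 3 does not assert that the series diverges. We have not determined the best $\gamma$, nor whether weaker noise suffices for typical $\Theta$.

## Appendix. Proof of Lemma 3

Write $I_j=r_j^2$ and $\theta_j=\arg X_j$. We fix a small constant $r_*\le a_-/10$, then a large constant $A$, and then take $\lambda$ large. One noise value creates a curve of initial points. All later noises are fixed, with modulus at most $\lambda^{-1/8}$.

A *standard arc* at time $j$ is a curve $X_j$ parametrized by its lifted phase $\phi=\phi_j$, with $r_*\le r_j\le R_0$ and $|dI_j/d\phi|\le2/\lambda$. Its *length* $\ell$ is that of the parameter interval. A curve in this annulus is standard if $I'\ne0$ and

$$|\theta'|\le\lambda|I'|/2, \tag{A.1}$$

and then $\phi'\asymp\lambda I'$.

We often use the following *quarter rule*. If $|g'|\asymp g_1$ on an interval of length $\ell$, then on one of its end quarters $|g|$ varies by a bounded factor and is at least $cg_1\ell$.

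**Growth claim.** *There is a constant $\ell_0>0$ with the following property. A standard arc of length $\ell=L/\lambda\le\ell_0$, with $L\ge A$, contains disjoint subintervals of total length at least $c\ell$. Each is mapped, in one or two steps and with bounded distortion, onto a standard arc of length at least $c\min(1,L^2/\lambda)$.*

For small $\ell_0$, the curve $X=X_{j+1}=b_{j+1}+\kappa r_je^{i\phi}$ has diameter at most $r_*$. There are two cases.

*Case 1: $|X|\ge r_*$ throughout.* We have

$$I_{j+1}'=-2\kappa|b_{j+1}|r_j\sin(\phi-\arg b_{j+1})+O(1/\lambda),\qquad\theta_{j+1}'=O(1).$$

Apply the quarter rule to the distance from the nearest zero of the sine. On that quarter $|I_{j+1}'|\ge c\ell$, with bounded ratio. For large $A$, (A.1) holds, and the image has length at least $c\lambda\ell^2$.

*Case 2: $|X|\le2r_*$ throughout.* Here we take two steps, and the constants do not depend on $r_*$. Both $v:=\kappa r_j$ and $r_{j+2}$ are $\asymp1$. Write

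$$X'=v(w+\zeta),\qquad w=ie^{i\phi},\quad\zeta=O(1/\lambda),\qquad \bar Xw=p+iq .$$

Then $p'=v+O(r_*)$ and $q'=p+O(1/\lambda)$. The twist $\mathcal T(X)=X\exp(i\lambda|X|^2+i\Theta_{j+1})$ preserves area, and

$$d\mathcal T\,w=e^{i\lambda|X|^2+i\Theta_{j+1}}\,wH,\qquad H=1+2\lambda pq+2i\lambda p^2 .$$

By the quarter rule we may assume $|p|\asymp p_0\ge c\ell$. Then $q=q_0+O(p_0^2)$ for a constant $q_0$, so $|H|\asymp|1+2\lambda q_0p|+\lambda p_0^2$. A second application of the rule gives

$$|H|\asymp H_0\ge c(L|q_0|+\lambda p_0^2)\ge cL|X| .$$

Also $|H|\ge1-2\lambda|X|^2$. Together these give $H_0\ge c\min(1,L\lambda^{-1/2})$.

The error term satisfies $|d\mathcal T\,\zeta|\le C(1/\lambda+|X|^2)\le CH_0/L$. Hence $|X'_{j+2}|\asymp H_0$. By area preservation, the angle between $X_{j+2}'$ and $d\mathcal T\,w$ is at most $\epsilon_1=C/(\lambda H_0^2)$.

Let $\beta=\arg(d\mathcal T\,w)-\theta_{j+2}$. We have $\lambda I_{j+1}'=2\lambda vp+O(1)$ and $\theta_{j+2}'=O(|H|)=O(1+r_*\lambda|p|)$. Moreover

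$$(\arg H)'=\frac{2\lambda pp'(1+\operatorname{Re}H)-4\lambda^2p^3q'}{|H|^2},$$

and the term containing $q'$ is $O(1)$. Therefore

$$\beta'=2\lambda vp\Big[1+\frac{1+\operatorname{Re}H}{|H|^2}\Big]+O(r_*)\,\lambda|p|\,(1+|H|^{-2})+O(1).$$

The bracket lies between $\frac12(1+|H|^{-2})$ and $\frac32(1+|H|^{-2})$. Since $r_*$ is small and $\lambda p_0\ge cA$,

$$|\beta'|\asymp\mu:=\lambda p_0(1+H_0^{-2}).$$

Put $m=\min(1,\mu\ell)$. The bounds $p_0\ge c\ell$ and $H_0\ge c\min(1,L\lambda^{-1/2})$ give $\epsilon_1+1/\lambda\le Cm/A^2$.

Cut the interval into pieces of length $\asymp m/\mu$ on which $\beta$ changes by at most 1. By the quarter rule, each piece has a quarter where $|\cos\beta|\ge cm$, with bounded ratio. There the angle error $\epsilon_1$ is negligible, so

$$|I_{j+2}'|\asymp H_0|\cos\beta|,\qquad|\theta_{j+2}'|\le CH_0 .$$

Thus (A.1) holds, and the image has length at least $c\lambda H_0m^2/\mu$.

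If $m<1$, this is $cL^2p_0(H_0+H_0^{-1})\ge cL^3/\lambda$. If $m=1$, it is at least $c(H_0/p_0)\min(1,H_0^2)\ge cL\min(1,L^2/\lambda)$. The claim follows.

**Iteration.** Cut long images into pieces and repeat. For large $A$, each repetition replaces $L$ by at least $L^{3/2}$, until the length reaches a fixed positive constant. Each repetition retains a fixed fraction of the uniform measure, and $O(\log\log\lambda)$ repetitions suffice.

On a standard arc of constant length at time $j$, a fixed fraction of the points satisfy $A_{j+1}(s_0)$ for a suitable constant $s_0$. So at least a fraction $(\log\lambda)^{-C}$ of any standard arc of length at least $A/\lambda$ reaches such an event.

**The initial arc.** Let $\bar x=X_i-\eta_i$. If $|\bar x|<2r_*$ for $i=1$, then $|\bar x|\ge2r_*$ for $i=2$. Take the first $i$ with $|\bar x|\ge2r_*$, and write $\eta_i=(t+iy)\bar x/|\bar x|$. Fix $|y|\le\sigma$, and let $0\le t\le t_0=\max(\sigma,C\lambda^{-2})$.

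This segment is a standard arc with $d\phi_i/dt\asymp\lambda$. Its length is at least $A/\lambda$ when $C$ is large. The law of $t$ dominates $c\exp(-t_0^2/Q)$ times the uniform law on $[0,t_0]$. Since $t_0^2/Q\le1+C^2/(Q\lambda^4)$, Lemma 3 follows. ∎

## References

1. V. V. Zverev, Noise transformation in nonlinear system with intensity dependent phase rotation, *Stochastics and Dynamics* **3** (2003) 421–433; arXiv:nlin/0211014.
2. K. Ikeda, H. Daido, O. Akimoto, Optical turbulence: chaotic behavior of transmitted light from a ring cavity, *Phys. Rev. Lett.* **45** (1980) 709–712.
3. V. V. Zverev, B. Y. Rubinstein, Chaotic oscillations and noise transformations in a simple dissipative system with delayed feedback, *J. Stat. Phys.* **63** (1991) 221–239.
4. V. Zverev, B. Rubinstein, Self-similarity symmetry and fractal distributions in iterative dynamics of dissipative mappings, arXiv:0711.3357.
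5. Z. Lian, M. Stenlund, Positive Lyapunov exponent by a random perturbation, arXiv:1012.4303.
6. A. Blumenthal, Y. Yang, Positive Lyapunov exponent for random perturbations of predominantly expanding multimodal circle maps, arXiv:1805.09219.
7. A. Blumenthal, J. Xue, L.-S. Young, Lyapunov exponents for random perturbations of some area-preserving maps including the standard map, *Ann. of Math.* **185** (2017) 285–310.
8. A. Blumenthal, J. Xue, L.-S. Young, Lyapunov exponents and correlation decay for random perturbations of some prototypical 2D maps, *Comm. Math. Phys.* **359** (2018) 347–373.
9. A. Ni, Approximating linear response by nonintrusive shadowing algorithms, arXiv:2003.09801; Path-kernel method for differentiating unstable diffusions, arXiv:2503.00718.
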